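# A short proof of Airy-type decay for the Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaza, Linares and Ponce proved that a KdV solution with datum in $L^2(e^{a_0x_+^{3/2}}dx)$ stays in $L^2(e^{a(t)x_+^{3/2}}dx)$, where $a(t)=a_0(1+27a_0^2t/4)^{-1/2}$. We give a proof of about one page, with an explicit constant, assuming only unweighted well-posedness. We make one energy estimate for the weight $e^{\beta x}$ and integrate it in $\beta$. The method also gives a faster decay rate, and it applies to generalized KdV equations and to differences of solutions.

## 1. Introduction

All functions are real valued, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$, and $x_+=\max(x,0)$. We consider

$$u_t+u_{xxx}+u^ku_x=0,\qquad u(0)=u_0,\qquad x\in\mathbb R,\ t\ge0. \tag{1}$$

The KdV equation is the case $k=1$. Fix $a_0>0$ and put

$$I_\alpha(f)=\int e^{\alpha x_+^{3/2}}f^2\,dx,\qquad E_\beta(f)=\int e^{\beta x}f^2\,dx,\qquad a(t)=\frac{a_0}{\sqrt{1+27a_0^2t/4}}.$$

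The only result on KdV that we use is the one that defines the solution.

**Well-posedness** (Bourgain [2], Kenig–Ponce–Vega [12]; Bona–Smith [1] for smooth data). *Let $k=1$. For every $T>0$, the solution map $u_0\mapsto u$ is continuous from $L^2$ to $C([0,T];L^2)$, and $\|u(t)\|=\|u_0\|$. If $u_0\in H^\infty$, then $u$ is smooth, meaning that $u\in C^1([0,T];H^j)$ for all $j$.*

**Theorem 1.** *Let $k=1$ and $I_{a_0}(u_0)<\infty$. Then for all $t\ge0$,*

$$\int e^{a(t)x_+^{3/2}}u(x,t)^2\,dx\ \le\ 4\,\frac{a_0}{a(t)}\,e^{t\|u_0\|^2}\int e^{a_0x_+^{3/2}}u_0(x)^2\,dx .$$

The right side increases with $t$. Taking the supremum over $[0,T]$ therefore gives the main theorem of Isaza, Linares and Ponce [8, Theorem 1.1], with the same hypotheses, the same $a(t)$, and an explicit value of their constant $C^*$.

### Previous work

Kato [10] proved persistence and smoothing for KdV in spaces with weight $e^{\beta x}$. Escauriaza, Kenig, Ponce and Vega [4] proved that two sufficiently regular and localized solutions coincide if their difference has $I_\alpha<\infty$ at times $0$ and $1$, with $\alpha$ large. The theorem of [8] shows that the power $3/2$ in this uniqueness result is the right one.

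The proof in [8] is a direct energy estimate with a time-dependent $C^2$ weight. That weight is glued from four pieces, and each region is estimated separately. The nonlinear term and the passage to rough data require Kato's weighted persistence, weighted smoothing and weighted continuous dependence. The same scheme is used for fifth-order equations in [9].

Isaza and León [7] later obtained the optimal rate for KdV, which in our normalization is $a(t/4)$. I quote their result from memory, without access to the text, and nothing below depends on it. I know of no earlier proof of the theorem simpler than that of [8].

### What is new

The main contribution is the proof in Section 2. It needs no piecewise or time-dependent weight in the energy estimate, no space-time estimate, and no theorem about solutions in weighted spaces.

The key observation is that $E_\beta(u(t))$ grows at rate at most $\beta^3/4+\|u_0\|^{4/3}\beta$, for every $\beta>0$. The theorem needs only the rate $\beta^3+O(1)$, so there is room to absorb the nonlinearity uniformly in $\beta$.

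The tools are classical. The energy identity and conjugation by an exponential are due to Kato [10]. Bounded monotone weights are familiar from Kato's work and that of Martel and Merle [14]. Building a superlinear exponential weight as an integral of linear ones is a device used for Schrödinger equations by Escauriaza, Kenig, Ponce and Vega [5]. Lemma 2 is a one-sided case of their formula, for which we give a short proof with explicit constants.

Section 3 is not needed for Theorem 1. It recovers the rate $a(t/4)$ and proves the two companion results [8, Theorems 1.2 and 1.3] with a better rate. For differences of KdV solutions, it also removes the $H^1$ and $L^2(|x|dx)$ hypotheses of [8]. The separate results of [8] on polynomial weights are not considered here.

## 2. Proof of Theorem 1

Write $m=\|u_0\|$.

**Lemma 1.** *For every $L^2$ solution of KdV, every $\beta>0$ and every $t\ge0$,*

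$$E_\beta(u(t))\le e^{(\beta^3/4+m^{4/3}\beta)t}\,E_\beta(u_0).$$

*Proof.* For $\varepsilon>0$ let

$$w=\frac{e^{\beta x}}{1+\varepsilon e^{\beta x}},\qquad g=\frac1{e^{-\beta x/2}+\varepsilon e^{\beta x/2}} .$$

These functions and all their derivatives are bounded. They satisfy $w'=\beta g^2$, $g^2\le w$, and

$$(g^2)''-3gg''=2g'^2-gg''=g^3(1/g)''=\tfrac{\beta^2}{4}g^2 .$$

For $f\in H^\infty$ and $v=gf$, integration by parts gives $\int g^2f_x^2=\int v_x^2+\int gg''f^2$. Hence

$$-2\int wff_{xxx}=\int\big(w'''f^2-3w'f_x^2\big)=\beta\Big(\tfrac{\beta^2}4\|v\|^2-3\|v_x\|^2\Big). \tag{2}$$

Thus, for a smooth solution $u$ and $v=gu$,

$$\frac d{dt}\int wu^2=\beta\Big(\tfrac{\beta^2}4\|v\|^2-3\|v_x\|^2+\tfrac23\int uv^2\Big). \tag{3}$$

By Cauchy–Schwarz, the bound $\|v\|_\infty^2\le\|v\|\|v_x\|$, and Young's inequality,

$$\int|u|v^2\le m\|v\|^{3/2}\|v_x\|^{1/2}\le\|v_x\|^2+m^{4/3}\|v\|^2. \tag{4}$$

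Since $\|v\|^2\le\int wu^2$, Gronwall's inequality gives

$$\int wu(t)^2\le e^{(\beta^3/4+m^{4/3}\beta)t}\int wu_0^2 .$$

As $w$ is bounded, this extends to all $L^2$ solutions by continuity of the solution map. Now let $\varepsilon\downarrow0$ and use monotone convergence. ∎

For $\tau>0$ define

$$N_\tau(f)=\int_0^\infty e^{-\tau\beta^3}E_\beta(f)\,d(\beta^{3/2}).$$

**Lemma 2.** *If $\alpha>0$ and $\tau=4/(27\alpha^2)$, then for every measurable $f$,*

$$\frac1{\sqrt8}\int_0^\infty e^{\alpha x^{3/2}}f^2\,dx\ \le\ \sqrt{\frac\tau\pi}\,N_\tau(f)\ \le\ I_\alpha(f).$$

*Proof.* By Tonelli's theorem, $\sqrt\tau\,N_\tau(f)=\int Wf^2\,dx$, where

$$W(x)=\int_0^\infty e^{\beta x-\tau\beta^3}\,ds,\qquad s=\sqrt{\tau\beta^3}.$$

For $x\ge0$, define $r\ge0$ by $2r^2=\alpha x^{3/2}$, and put $y=\beta x/3$. Then $y^3=r^4s^2$, so the arithmetic–geometric mean inequality gives

$$4rs\le s^2+y+y+y,\qquad 3y\le r^2+rs+rs .$$

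Equivalently,

$$2r^2-2(s-r)^2\ \le\ \beta x-\tau\beta^3\ \le\ 2r^2-(s-r)^2. \tag{5}$$

Exponentiate, and integrate the lower bound over $s\ge r$ and the upper bound over $s\in\mathbb R$. This yields

$$\sqrt{\pi/8}\;e^{\alpha x^{3/2}}\le W(x)\le\sqrt\pi\,e^{\alpha x^{3/2}}\qquad(x\ge0).$$

For $x<0$ we have $0\le W(x)\le W(0)\le\sqrt\pi$. ∎

*Proof of Theorem 1.* Let $\tau_0=4/(27a_0^2)$, so that $\tau_0+t=4/(27a(t)^2)$. Since $m^{4/3}\beta\le\frac13\beta^3+\frac23m^2$, Lemma 1 gives

$$e^{-(\tau_0+t)\beta^3}E_\beta(u(t))\le e^{m^2t}\,e^{-\tau_0\beta^3}E_\beta(u_0).$$

Integrating against $d(\beta^{3/2})$ gives $N_{\tau_0+t}(u(t))\le e^{m^2t}N_{\tau_0}(u_0)$. By Lemma 2,

$$\int_0^\infty e^{a(t)x^{3/2}}u(x,t)^2\,dx\le\sqrt8\,\frac{a_0}{a(t)}\,e^{m^2t}I_{a_0}(u_0).$$

The half-line $x<0$ contributes at most $m^2\le I_{a_0}(u_0)$, and $1+\sqrt8<4$. ∎

## 3. Further consequences of the method

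For $k\ge2$ we use the standard well-posedness theory of (1) in $H^s$ [3, 6, 11, 13], in the range

$$s\ge\tfrac14\ \ (k=2),\qquad s\ge0\ \ (k=3),\qquad s>\tfrac{k-4}{2k}\ \ (k\ge4). \tag{6}$$

Solutions conserve the $L^2$ norm. They are global for $k=2,3$, and exist for a time depending on $\|u_0\|_{H^s}$ for $k\ge4$. If $u$ exists on $[0,T]$ and $H^\infty$ data converge to $u_0$ in $H^s$, then the corresponding solutions eventually exist on $[0,T]$, are smooth, and converge to $u$ in $C([0,T];H^s)$.

**Theorem 2.** *Let $\kappa>1/4$, and let the solutions below exist on $[0,T]$. The following bounds hold for $0\le t\le T$ whenever their right sides are finite.*

**(a)** *If $k=1$, then*
$$I_{a(t/4)}(u(t))\le C\,I_{a_0}(u_0),\qquad C=C(a_0,T,\|u_0\|,E_1(u_0)).$$

**(b)** *If $k\ge2$ and $u$ is an $H^s$ solution with $s$ as in (6), then*
$$I_{a(\kappa t)}(u(t))\le C\,I_{a_0}(u_0).$$
*Here $C$ depends on $a_0,T,\kappa,k,s$ and $\sup_{[0,T]}\|u\|_{H^s}$. For $k=2,3$, the last quantity can be replaced by $\|u_0\|$.*

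**(c)** *Let $u,\tilde u$ be solutions in $X$, where $X=L^2$ if $k=1$ and $X=H^1$ if $k\ge2$. Then $z=u-\tilde u$ satisfies*
$$I_{a(\kappa t)}(z(t))\le C\big(I_{a_0}(z(0))+\|z(t)\|^2\big).$$
*Here $C$ depends on $a_0,T,\kappa,k$ and the norms of $u,\tilde u$ in $C([0,T];X)$.*

Note that $\|z(t)\|\le\|u(0)\|+\|\tilde u(0)\|$. Taking $\kappa=1$ in (b) and (c) gives Theorems 1.3 and 1.2 of [8], respectively.

Each proof bounds $E_\beta$ and then integrates in $\beta$. We use the following consequences of Lemma 2 and (5), valid for fixed $\sigma>0$ and $0\le t\le T$:

$$
\begin{gathered}
I_{a(\sigma t)}(f)\le\|f\|^2+CN_{\tau_0+\sigma t}(f),\\
N_{\tau_0}(f)\le CI_{a_0}(f),\qquad E_\beta(f)\le e^{\tau_0\beta^3}I_{a_0}(f).
\end{gathered}\tag{7}
$$

### Proof of (a)

Write $E_\beta(t)=E_\beta(u(t))$, $A=I_{a_0}(u_0)$ and $\tau(t)=\tau_0+t/4$. For $\beta\le1$, Lemma 1 gives

$$e^{-\tau(t)\beta^3}E_\beta(t)\le Ce^{-\tau_0\beta^3}E_\beta(0).$$

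For $\beta>1$, put $G=\int gu^2$ and replace (4) by

$$\beta\int|u|v^2\le\beta\|v\|_\infty G\le\|v_x\|^2+\|v\|^2+\beta^2G^2 .$$

For smooth solutions, (3) then gives

$$\frac d{dt}\int wu^2\le\Big(\frac{\beta^3}4+1\Big)\int wu^2+\beta^2G^2.$$

The resulting Gronwall bound extends to $L^2$ solutions because $w$ and $g$ are bounded. Since $g\le e^{\beta x/2}$, Cauchy–Schwarz gives $G^2\le E_1E_{\beta-1}$. Letting $\varepsilon\downarrow0$, we obtain

$$e^{-\tau(t)\beta^3}E_\beta(t)\le e^T\Big(e^{-\tau_0\beta^3}E_\beta(0)+\beta^2\int_0^te^{-\tau(t')\beta^3}E_1(t')E_{\beta-1}(t')\,dt'\Big).$$

By Lemma 1 and (7),

$$E_1(t')\le C,\qquad E_{\beta-1}(t')\le Ae^{\tau(t')(\beta-1)^3+C\beta}.$$

Since $\beta^3-(\beta-1)^3\ge\beta^2$, the second term in the parentheses is at most $CA\beta^2e^{C\beta-\tau_0\beta^2}$. Integration in $\beta$ gives $N_{\tau(t)}(u(t))\le CA$, and (7) finishes the proof. ∎

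### Proof of (b)

Choose a finite $p\ge2$ with $p>k/2$ and $H^s\subset L^p$. For $k=2,3$ take $p=2$. For $k\ge4$ such a $p$ exists because $s>\frac12-\frac2k$. Let $B=1+\sup_{[0,T]}\|u\|_{L^p}$. This also bounds the $L^p$ norms of sufficiently close smooth approximations of $u$.

For a smooth solution, (3) holds with $\frac2{k+2}\int u^kv^2$ in place of $\frac23\int uv^2$. To estimate this term we adapt a weighted Sobolev bound used by Martel and Merle for $k=4$. The function $h=|u|^{p/2}v$ satisfies

$$h_x=|u|^{p/2}\Big(\big(1+\tfrac p2\big)v_x-\tfrac p2\,\frac{g'}g\,v\Big).$$

Since $|g'/g|\le\beta/2$, we have $\|h\|_\infty\le\|h_x\|_{L^1}\le pB^{p/2}(\|v_x\|+\beta\|v\|)$. Therefore

$$\int|u|^{2p}v^2=\int|u|^ph^2\le2p^2B^{2p}\big(\|v_x\|^2+\beta^2\|v\|^2\big).$$

As $k<2p$, we have $|u|^k\le\eta|u|^{2p}+C_\eta$ for every $\eta>0$. So for each $\delta\in(0,1)$,

$$\int|u|^kv^2\le\delta\big(\|v_x\|^2+\beta^2\|v\|^2\big)+C\|v\|^2,$$

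with $C$ independent of $\beta$ and $\varepsilon$. Use this in place of (4), with $\delta<\kappa-\frac14$. The proof of Lemma 1 gives

$$E_\beta(u(t))\le e^{((1/4+\delta)\beta^3+C\beta)t}E_\beta(u_0)\le C'e^{\kappa\beta^3t}E_\beta(u_0).$$

Hence $N_{\tau_0+\kappa t}(u(t))\le C'N_{\tau_0}(u_0)$, and (7) applies. ∎

### Proof of (c)

The difference satisfies

$$z_t+z_{xxx}+(qz)_x=0,\qquad q=\frac1{k+1}\sum_{j=0}^ku^j\tilde u^{k-j}.$$

The map $(u,\tilde u)\mapsto q$ from $X\times X$ to $L^2$ is continuous and bounded on bounded sets. Put $M=\sup_{[0,T]}\|q\|$.

Suppose first that both solutions are smooth and $z(0)\in C_c^\infty$. By (2), with $v=gz$,

$$\frac d{dt}\int wz^2=\beta\Big(\tfrac{\beta^2}4\|v\|^2-3\|v_x\|^2+\int qv^2\Big)-\int q_xwz^2. \tag{8}$$

Since $q$ and $q_x$ are bounded, Gronwall's inequality and the limit $\varepsilon\downarrow0$ show that $E_\beta(z(t))$ is bounded on $[0,T]$ for each $\beta>0$. So is $E_\beta(z_x(t))$, because

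$$\int wz_x^2=-\int z\,(w'z_x+wz_{xx})\le E_{2\beta}(z)^{1/2}\big(\beta\|z_x\|+\|z_{xx}\|\big).$$

By dominated convergence, the time-integrated form of (8) therefore holds with $\varepsilon=0$, that is, with $w=e^{\beta x}$ and $v=e^{\beta x/2}z$. Its last term is then

$$-\int q_xv^2=2\int qvv_x\le2M\|v\|^{1/2}\|v_x\|^{3/2}\le2\|v_x\|^2+2M^4\|v\|^2 .$$

Estimate $\int qv^2$ as in (4). For $\beta\ge1$, the total coefficient of $\|v_x\|^2$ is $2-2\beta\le0$, and so

$$E_\beta(z(t))\le e^{(\beta^3/4+M^{4/3}\beta+2M^4)t}E_\beta(z(0))\le Ce^{\kappa\beta^3t}E_\beta(z(0)). \tag{9}$$

For general data, approximate $u(0)$ in $X$ by $H^\infty$ functions, and approximate $z(0)$ in $X\cap L^2(e^{\beta x}dx)$ by $C_c^\infty$ functions. Continuous dependence and Fatou's lemma preserve (9).

For $0<\beta<1$, the inequality $e^{\beta x}\le1+e^x$, together with (9) and (7), gives

$$E_\beta(z(t))\le\|z(t)\|^2+CI_{a_0}(z(0)).$$

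Multiply this bound and (9) by $e^{-(\tau_0+\kappa t)\beta^3}$, and integrate against $d(\beta^{3/2})$ over their respective ranges. The claim follows from (7). ∎
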